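\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=red]{hyperref}

\newcommand\E{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\sF{{\mathcal F}}
\newcommand\1{{\bf 1}}
\newcommand\eps{\varepsilon}
\newcommand\ups{\upsilon}
\newcommand\wt{\widetilde}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Liminf laws of iterated logarithm: A short proof]{Liminf laws of iterated logarithm for Markov processes: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim and Lee proved Chung-type liminf laws of iterated logarithm (LIL), at zero and at infinity, for standard Markov processes on metric measure spaces. We give a short proof which treats both ends at once. It rests on the Markov property and the divergence of the harmonic series, and it involves neither truncation of jumps nor an estimate showing that early exits from balls are rare. As a result, the tail assumption on the L\'evy measure can be dropped at zero and replaced by conservativeness at infinity. We also recover the deterministic limit at infinity without any regularity theory for parabolic functions.
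\end{abstract}

\maketitle

\section{Introduction and general result}\label{s:intro}

The model case for this paper is a rotationally symmetric $\beta$-stable process $Y$ in $\mathbb R^d$, $0<\beta\le 2$, started at the origin. Both as $t\to0$ and as $t\to\infty$, its running maximum obeys the liminf LIL
\[
\liminf \frac{\sup_{0<s\le t}|Y_s|}{(t/\log|\log t|)^{1/\beta}}=c\quad\text{a.s.}
\]
with a constant $c\in(0,\infty)$; see \cite[Sections 47, 48]{Sa13}.

Laws of this type go back to Chung \cite{Ch48}. Taylor \cite{Ta67} treated transient stable processes, and Dupuis \cite{Du74} and Wee \cite{Wee88} treated L\'evy processes on the line. Dupuis' argument was adapted to L\'evy-type processes by Knopova and Schilling \cite{KS}, and to symmetric jump processes on metric measure spaces by Kim, Kumagai and Wang \cite{KKW17}. Following the same scheme, Cho, Kim and Lee \cite{CKL2} reached general standard processes under purely local assumptions. Most of the work in their proof goes into an upper bound for the probability of leaving a ball early \cite[Proposition 5.1]{CKL2}. That bound is obtained from Meyer's construction, from Laplace transform estimates for a process with truncated jumps and, at infinity, from the companion paper \cite{CKL1}. The later paper \cite{CKL3} relies on the same bound, and we know of no other proof in this generality.

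Our aim is to prove the general results of \cite{CKL2} without any such bound. All of them follow from Proposition \ref{p:main} below. No result of \cite{CKL1,CKL2,CKL3} is used.

\medskip

We work in the setting of \cite{CKL2}. Thus $(M,d)$ is a locally compact separable metric space with a base point $o$, and $\mu$ is a Radon measure with full support. The process $X=(X_t,\sF_t,\theta_t,\bP^x)$ is a Borel standard Markov process on $M_\partial=M\cup\{\partial\}$, with its augmented natural filtration and lifetime $\zeta$. In particular, $X$ is strong Markov, Blumenthal's zero-one law holds, and the paths are right continuous and have left limits in $M$ on $(0,\zeta)$; see \cite[Chapter I]{BG68}. We call $X$ \emph{conservative} if $\bP^x(\zeta=\infty)=1$ for all $x\in M$. The L\'evy measure $J$ of $X$, which includes killing, is assumed to satisfy
\begin{equation}\label{e:levy}
\E^z\Big[\sum_{s\le t}F(X_{s-},X_s)\Big]=\E^z\Big[\int_0^t\int_{M_\partial}F(X_s,y)J(X_s,dy)\,ds\Big]
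\end{equation}
for $z\in M$, $t>0$ and Borel $F\ge0$ on $M\times M_\partial$ that vanish on the diagonal. We need \eqref{e:levy} only in Lemma \ref{l:cons}.

Write $B(x,r)$ for the open ball, $\tau_D:=\inf\{t>0:X_t\notin D\}$, $\delta_U(x):=d(x,M\setminus U)$ and
\[
\psi(x,r):=\E^x[\tau_{B(x,r)}].
\]

The conditions of \cite{CKL2} at zero, for an open set $U\subset M$, read as follows. \emph{For some positive constants $R_0,C_0,\dots,C_7$ with $C_0<1<C_1$, all $x\in U$ and all $0<r<R_0\wedge(C_0\delta_U(x))$,}
\begin{gather}
C_1^{-1}\psi(z,r)\le\psi(x,r)\le C_1\psi(z,r)\quad\text{for } z\in B(x,r),\tag{A1}\label{A1}\\
\lim_{s\to0}\psi(x,s)=0,\qquad \psi(x,r)\le C_2\psi(x,r/2),\tag{A2}\label{A2}\\
J(x,M_\partial\setminus B(x,r))\le C_3/\psi(x,r),\tag{A3}\label{A3}\\
C_4e^{-C_5n}\le\bP^x\big(\tau_{B(x,r)}\ge n\psi(x,r)\big)\le C_6e^{-C_7n}\quad\text{for } n\ge1.\tag{A4}\label{A4}
\end{gather}
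Their counterparts at infinity are these. \emph{For some $R_\infty\ge1$, $\ups\in(0,1)$, $\ell,C_1>1$ and $C_2,\dots,C_7>0$, all $x\in M$ and all $r>R_\infty(1+d(o,x))^\ups$,}
\begin{gather}
C_1^{-1}\psi(o,r)\le\psi(x,r)\le C_1\psi(o,r),\tag{B1}\label{B1}\\
2\psi(o,s/\ell)\le\psi(o,s)\le C_2\psi(o,s/2)\quad\text{for } s>R_\infty,\tag{B2}\label{B2}\\
J(x,M_\partial\setminus B(x,r))\le C_3/\psi(x,r),\tag{B3}\label{B3}\\
C_4e^{-C_5n}\le\bP^x\big(\tau_{B(x,r)}\ge n\psi(x,r)\big)\le C_6e^{-C_7n}\quad\text{for } n\ge1.\tag{B4}\label{B4}
\end{gather}

The laws are expressed through a real-valued scale function $\phi$ comparable to the mean exit time, which is therefore finite. At zero, $\phi(x,\cdot)$ is any nondecreasing function on $(0,R_0)$ such that
\begin{equation}\label{e:phi}
C^{-1}\psi(x,r)\le\phi(x,r)\le C\psi(x,r)\quad\text{for } x\in U,\ 0<r<R_0\wedge(C_0\delta_U(x)),
\end{equation}
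where $C\ge1$ is a constant. At infinity, $\phi$ is any function on $(0,\infty)$ with $C^{-1}\psi(o,r)\le\phi(r)\le C\psi(o,r)$ for $r>R_\infty$. We put $\phi^{-1}(u):=\sup\{r:\phi(r)\le u\}$ and define $\phi^{-1}(x,u)$ in the same way.

We begin with the law at zero. The next two statements are \cite[Theorem 1.2 and Corollary 1.3]{CKL2}, with \eqref{A3} and the upper bound in \eqref{A4} removed from the hypotheses.

\begin{thm}\label{t:zero}
Let \eqref{A1}, \eqref{A2} and the lower bound in \eqref{A4} hold for an open set $U$. Then one can find $0<a_1\le a_2<\infty$ and numbers $a_x\in[a_1,a_2]$, $x\in U$, such that
\[
\liminf_{t\to0}\frac{\phi\big(x,\sup_{0<s\le t}d(x,X_s)\big)}{t/\log|\log t|}=a_x\qquad\bP^x\text{-a.s. for every } x\in U.
\]
\end{thm}

\begin{cor}\label{c:zero}
Assume in addition that, for some $\beta_1,C_L>0$,
\begin{equation}\label{e:lowscale}
\frac{\phi(x,r)}{\phi(x,s)}\ge C_L\Big(\frac rs\Big)^{\beta_1}\quad\text{for } x\in U,\ 0<s\le r<R_0\wedge(C_0\delta_U(x)).
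\end{equation}
Then one can find $0<\wt a_1\le\wt a_2<\infty$ and numbers $\wt a_x\in[\wt a_1,\wt a_2]$, $x\in U$, such that
\[
\liminf_{t\to0}\frac{\sup_{0<s\le t}d(x,X_s)}{\phi^{-1}(x,t/\log|\log t|)}=\wt a_x\qquad\bP^x\text{-a.s. for every } x\in U.
\]
\end{cor}

The law at infinity below contains \cite[Theorem 1.4]{CKL2}.

\begin{thm}\label{t:infty}
Let \eqref{B1}, \eqref{B2} and the lower bound in \eqref{B4} hold. Assume either \eqref{B3} or that $X$ is conservative. Then, for some $0<b_1\le b_2<\infty$ and all $x,y\in M$,
\begin{equation}\label{e:infty}
\liminf_{t\to\infty}\frac{\sup_{0<s\le t}d(x,X_s)}{\phi^{-1}(t/\log\log t)}\in[b_1,b_2]\qquad\bP^y\text{-a.s.}
\end{equation}
\end{thm}

To make this lower limit deterministic, \cite[Corollary 1.7]{CKL2} assumes volume doubling, reverse doubling and a near diagonal lower heat kernel estimate. We need only the following part of those assumptions, which concerns balls centered at $o$. \emph{For some $\eta\in(0,1)$, some $c_*,C_\mu,d_2>0$ and all large $s\le r$,}
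\begin{gather}
\mu(B(o,r))\le C_\mu(r/s)^{d_2}\mu(B(o,s))<\infty,\tag{VD}\label{VD}\\
p^{B(o,r)}(\phi(\eta r),y,z)\ge c_*/\mu(B(o,r))\quad\text{for } y,z\in B(o,\eta^2r).\tag{B4+}\label{B4+}
\end{gather}
Here $p^D(t,y,\cdot)$ is a $\mu$-density of $\bP^y(X_t\in\cdot\,,\ \tau_D>t)$, whose existence is part of \eqref{B4+}.

\begin{cor}\label{c:infty}
Let \eqref{B1}, \eqref{B2}, \eqref{VD} and \eqref{B4+} hold. Assume either \eqref{B3} or that $X$ is conservative. Then there is $b_\infty\in(0,\infty)$ such that, for all $x,y\in M$, the lower limit in \eqref{e:infty} equals $b_\infty$, $\bP^y$-a.s.
\end{cor}

\begin{remark}
(i) The difficult half of each law is to show that the process is unusually slow infinitely often. One runs trials on widely separated time scales. The $n$-th trial can be attempted if the process has not yet left the $n$-th ball when the preceding trial ends, and it then succeeds with probability at least $c/n$. In \cite{CKL2} the probabilities that a trial cannot be attempted are shown to be summable, and this is what requires the early exit estimate. Our point is that it suffices for each trial to be attempted \emph{with probability bounded away from zero}. That much is already contained in the lower bounds in \eqref{A4} and \eqref{B4}.

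(ii) The remaining ingredients are known. Step 1 of the proof of Proposition \ref{p:main}, and the time scales $e^{\pm n}$ and $e^{\pm n^2}$, come from the scheme of \cite{Du74,KS,KKW17,CKL2}. Splitting according to the first success is a classical device, closely related to L\'evy's conditional Borel--Cantelli lemma; see \cite[Lemma 4.4]{KT26} for a version of that lemma with a decreasing filtration. Proposition \ref{p:01} is Doeblin's overlap argument, in the spirit of the zero-two laws of \cite{De76}. For the derivation of conservativeness from lower bounds, compare \cite[Section 2.1]{KKW17}.
\end{remark}

Section \ref{s:proof} contains the proofs of the four statements above. The Appendix shows that \eqref{B3} leads to conservativeness, and records an elementary fact about inverse functions. The applications to Feller processes, random conductance models and subordinate processes are in \cite[Sections 2--4]{CKL2} and are not repeated here.

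\medskip

\noindent{\bf Notations}: We set $g(t):=t/\log|\log t|$ and $d(x,\partial):=\infty$. The symbol $\star$ stands for $0$ or $\infty$, and ``near $\star$'' means sufficiently small or sufficiently large, respectively. Once a center $x$ is fixed, we write
\[
\tau_r:=\tau_{B(x,r)},\qquad S_t:=\sup_{0<s\le t}d(x,X_s).
\]
By right continuity, $\tau_r\le t$ implies $S_t\ge r$, and $\tau_r>t$ implies $S_t\le r$. On $\{\tau_r>s\}$ we have $\tau_r=s+\tau_r\circ\theta_s$.

\section{Proof of main theorems}\label{s:proof}

Fix $\star\in\{0,\infty\}$ and $x\in M$. Let $f$ be a positive, finite, nondecreasing function defined near $\star$, with $f(r)\to\star$ as $r\to\star$. Consider the following conditions: \emph{for some $K,\lambda>1$, all $r$ near $\star$, all $z\in B(x,r)$ and all $t\ge0$,}
\begin{gather}
f(\lambda r)\le Kf(r),\tag{E1}\label{E1}\\
\E^z[\tau_r]\le Kf(r),\tag{E2}\label{E2}\\
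\bP^z(\tau_{\lambda r}>t)\ge K^{-1}e^{-Kt/f(r)}.\tag{E3}\label{E3}
\end{gather}

\begin{prop}\label{p:main}
Assume \eqref{E1}--\eqref{E3}, and put
\[
L:=\liminf_{t\to\star}\frac{f(S_t)}{g(t)},\qquad I:=\big[(2e^2K^2)^{-1},\,2K^3\big].
\]

\noindent{\rm(i)} If $\star=0$, then $L$ is $\bP^x$-a.s. equal to a constant in $I$.

\noindent{\rm(ii)} If $\star=\infty$ and $X$ is conservative, then $L\in I$ $\bP^y$-a.s. for every $y\in M$.
\end{prop}

\begin{proof}
Write $\bP=\bP^x$ in case (i) and $\bP=\bP^y$ in case (ii). Either way, the starting point lies in $B(x,r)$ for all $r$ near $\star$. The sign $\pm$ means $-$ in case (i) and $+$ in case (ii), and $n$ is always large. For $u$ near $\star$, let $r(u)$ be the largest number of the form $\lambda^j$, $j\in\mathbb Z$, with $f(\lambda^j)\le u$. Then $r(u)\to\star$ as $u\to\star$, and \eqref{E1} gives
\begin{equation}\label{e:radius}
u/K\le f(r(u))\le u.
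\end{equation}

\emph{Step 1: The lower bound.} By \eqref{E2} and Markov's inequality, $\bP^z(\tau_r>eKf(r))\le1/e$ for all $z\in B(x,r)$. Iterating with the Markov property, we get
\[
\bP(\tau_r>t)\le\exp\Big(1-\frac{t}{eKf(r)}\Big).
\]
Take $t_n=e^{\pm n}$, so that $g(t_n)=t_n/\log n$, and take $r_n=r\big(g(t_n)/(2eK)\big)$. Then $\bP(\tau_{r_n}>t_n)\le e\,n^{-2}$. By the Borel--Cantelli lemma, almost surely $S_{t_n}\ge r_n$ for all large $n$. For such $n$ and $t\in[t_n,et_n]$,
\[
f(S_t)\ge f(r_n)\ge\frac{g(t_n)}{2eK^2}\ge(1-o(1))\frac{g(t)}{2e^2K^2}.
\]
These intervals cover all $t$ near $\star$, so $L\ge(2e^2K^2)^{-1}$ a.s. We also see that $0<S_t<\infty$ near $\star$ and $S_t\to\star$, so that $L$ is well defined.

\smallskip

\emph{Step 2: The first success.} From now on let $t_n=e^{\pm n^2}$, so that $g(t_n)=t_n/(2\log n)$. Let $s_n$ be the largest term of this sequence below $t_n$; it is $t_{n+1}$ in case (i) and $t_{n-1}$ in case (ii). Define
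\[
r_n:=r(K^2t_n/\log n),\qquad A_n:=\{\tau_{\lambda r_n}>t_n\},\qquad V_n:=\{\tau_{r_n}>s_n\}.
\]
On $A_n$ we have $f(S_{t_n})\le f(\lambda r_n)\le2K^3g(t_n)$. Hence
\begin{equation}\label{e:io}
L\le2K^3\quad\text{on }\ \limsup_nA_n.
\end{equation}
By \eqref{e:radius}, $Kt_n/f(r_n)\le\log n$. By \eqref{E1} and $s_n\le e^{-n}t_n$, it follows that $Ks_n/f(r_n/\lambda)\le Ke^{-n}\log n\to0$. So \eqref{E3}, applied with the radii $r_n$ and $r_n/\lambda$, gives
\begin{align}
\bP^z(A_n)&\ge\frac1{Kn}\qquad\text{for } z\in B(x,r_n),\label{e:A}\\
\bP^z(V_n)&\ge\frac1{2K}\qquad\text{for } z\in B(x,r_n/\lambda).\label{e:V}
\end{align}
On $V_n$ we have $X_{s_n}\in B(x,r_n)$ and $\tau_{\lambda r_n}\ge\tau_{\lambda r_n}\circ\theta_{s_n}$. Thus \eqref{e:A} and the Markov property yield
\[
\bP(A_n\mid\sF_{s_n})\ge\frac{\1_{V_n}}{Kn}.
\]
Fix a large $N$, and for $n\ge N$ put
\[
W:=\bigcap_{k\ge N}A_k^c,\qquad W_n:=\bigcap_{k\ge N:\ t_k<t_n}A_k^c.
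\]
Then $W\subset W_n\in\sF_{s_n}$, and the events $W_n\cap A_n$, $n\ge N$, are pairwise disjoint. Therefore
\[
1\ge\sum_{n\ge N}\bP(W_n\cap A_n)\ge\sum_{n\ge N}\frac{\bP(W_n\cap V_n)}{Kn}\ge\sum_{n\ge N}\frac{\bP(W\cap V_n)}{Kn}.
\]
Since the harmonic series diverges,
\begin{equation}\label{e:key}
\liminf_{n\to\infty}\bP(W\cap V_n)=0.
\end{equation}

\emph{Step 3: The upper bound.} (i) We have $\bP(W^c)\ge\bP(V_n)-\bP(W\cap V_n)$, so \eqref{e:V} and \eqref{e:key} give $\bP(W^c)\ge1/(2K)$. Letting $N\to\infty$ and using \eqref{e:io}, we get $\bP(L\le2K^3)\ge1/(2K)$. By Blumenthal's zero-one law $L$ is a.s. constant, and so this constant lies in $I$.

(ii) Here $W_m\downarrow W$ as $m\to\infty$. Fix $m\ge N$. By the Markov property at time $s_m$ and \eqref{e:V},
\[
\bP(W\cap V_n)+\bP(W_m\setminus W)\ge\bP(W_m\cap V_n)\ge\frac1{2K}\,\bP\big(W_m\cap\{\tau_{r_n/\lambda}>s_m\}\big).
\]
As $X$ is conservative, its paths are bounded on bounded time intervals, so $\bP(\tau_{r_n/\lambda}>s_m)\to1$ as $n\to\infty$. Now \eqref{e:key} gives $\bP(W_m\setminus W)\ge\bP(W_m)/(2K)$. Letting $m\to\infty$, we find $\bP(W)=0$. This holds for every large $N$, and \eqref{e:io} finishes the proof.
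\end{proof}

The hypotheses of the proposition come from two inclusions of balls.

\begin{lem}\label{l:check}
Suppose that either $\star=0$, $x\in U$ and \eqref{A1}, \eqref{A2} hold, or $\star=\infty$, $x=o$ and \eqref{B1}, \eqref{B2} hold. Then $f:=\psi(x,\cdot)$ tends to $\star$ at $\star$ and satisfies \eqref{E1} and \eqref{E2} with $\lambda=2$ and $K=C_1C_2$. If the lower bound in \eqref{A4}, respectively \eqref{B4}, also holds, then \eqref{E1}--\eqref{E3} hold with $\lambda=2$ and
\[
K=K_0:=\max\{C_1C_2,\ C_1C_5,\ e^{C_5}/C_4\}.
\]
\end{lem}

\begin{proof}
The limit and \eqref{E1} are immediate from \eqref{A2} or \eqref{B2}. Let $r$ be near $\star$ and $z\in B(x,r)$. Then the assumptions apply to the balls of radii $r$ and $2r$ centered at $x$ or $z$. At zero this is because $\delta_U(z)\ge\delta_U(x)-r$, and at infinity because $r>R_\infty(1+r)^\ups$ for large $r$. Since $B(x,r)\subset B(z,2r)$,
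\[
\E^z[\tau_r]\le\psi(z,2r)\le C_1f(2r)\le C_1C_2f(r).
\]
Since $B(z,r)\subset B(x,2r)$, the choice $n=\lfloor t/\psi(z,r)\rfloor+1$ gives
\[
\bP^z(\tau_{2r}>t)\ge\bP^z\big(\tau_{B(z,r)}\ge n\psi(z,r)\big)\ge C_4e^{-C_5}e^{-C_1C_5t/f(r)}.\qedhere
\]
\end{proof}

The following zero-one law is needed only for Corollary \ref{c:infty}.

\begin{prop}\label{p:01}
Let $X$ be conservative and $\kappa\in(0,1)$. Suppose that for any $y,z\in M$ there are $T>0$ and a probability measure $\nu$ on $M$ such that both $\bP^y(X_T\in\cdot)$ and $\bP^z(X_T\in\cdot)$ dominate $\kappa\nu$. Let $G_s\in\sigma(X_t:t\ge0)$, $s\ge0$, be events such that $\1_{G_s}=\1_{G_{s+u}}\circ\theta_u$ $\bP^y$-a.s. for all $s,u\ge0$ and $y\in M$. Then $\bP^y(G_0)$ does not depend on $y\in M$ and equals $0$ or $1$.
\end{prop}

\begin{proof}
Put $h_s(y):=\bP^y(G_s)$ and $\Delta:=\sup\{|h_s(y)-h_s(z)|:s\ge0,\ y,z\in M\}\le1$. By the Markov property,
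\begin{equation}\label{e:harm}
\bP^y(G_s\mid\sF_u)=h_{s+u}(X_u),\qquad h_s(y)=\E^y[h_{s+u}(X_u)].
\end{equation}
Given $y$ and $z$, use the second identity with $u=T$. The common part $\kappa\nu$ of the two laws cancels, and each remainder is a measure on $M$ of mass $1-\kappa$. Hence $|h_s(y)-h_s(z)|\le(1-\kappa)\Delta$. So $\Delta\le(1-\kappa)\Delta$, and every $h_s$ is constant. By the first identity in \eqref{e:harm}, $G_0$ is then independent of every $\sF_u$, and therefore of itself.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:zero}.}
Let $x\in U$. By Lemma \ref{l:check} and \eqref{e:phi}, the function $f=\phi(x,\cdot)$ satisfies \eqref{E1}--\eqref{E3} with $\lambda=2$ and $K=C^2K_0$. This constant does not depend on $x$, so Proposition \ref{p:main}(i) gives the theorem. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{c:zero}.}
By \eqref{A2}, \eqref{e:phi} and \eqref{e:lowscale}, $\phi(x,\cdot)$ satisfies the scaling condition \eqref{e:scale} near zero, with constants independent of $x$. Theorem \ref{t:zero} and Lemma \ref{l:inverse} place the lower limit, $\bP^x$-a.s., in a compact subinterval of $(0,\infty)$ independent of $x$. It is a.s. constant by Blumenthal's zero-one law. \qed

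\medskip

\noindent\textbf{Proof of Theorem \ref{t:infty}.}
Replacing the center $x$ by $o$ changes $S_t$ by at most $d(x,o)$, while $\phi^{-1}(g(t))\to\infty$. So we may take $x=o$. By Lemma \ref{l:check}, $f=\psi(o,\cdot)$ satisfies \eqref{E1}--\eqref{E3}. The process is conservative, by assumption or by Lemma \ref{l:cons}. Proposition \ref{p:main}(ii) now gives, for every $y\in M$,
\[
\liminf_{t\to\infty}\frac{\phi(S_t)}{g(t)}\in\big[(2e^2CK^2)^{-1},\,2CK^3\big]\qquad\bP^y\text{-a.s.}
\]
By \eqref{B2}, $\phi$ satisfies \eqref{e:scale} near infinity, and Lemma \ref{l:inverse} yields \eqref{e:infty}. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{c:infty}.}
Again we may take $x=o$. Let $\nu_r$ be the restriction of $\mu$ to $B(o,\eta^2r)$, normalized to have mass one. Put $T_r:=\phi(\eta r)$ and $\kappa:=\min\{1/2,\,c_*\eta^{2d_2}/C_\mu\}$. For large $r$, \eqref{VD} and \eqref{B4+} give
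\begin{equation}\label{e:minor}
\bP^z(X_{T_r}\in\cdot\,,\ \tau_r>T_r)\ge\kappa\nu_r\qquad\text{for } z\in B(o,\eta^2r).
\end{equation}
Iterating \eqref{e:minor}, we get $\bP^z(\tau_r>t)\ge\kappa^{1+t/T_r}$ for these $z$. Since $T_r\ge C^{-1}\psi(o,\eta^2r)$, this gives \eqref{E3} for $f=\psi(o,\cdot)$ with $\lambda=\eta^{-2}$. After enlarging $K$, \eqref{E1} follows from \eqref{B2}, and \eqref{E2} from Lemma \ref{l:check}. The proof of Theorem \ref{t:infty} used \eqref{B4} only through \eqref{E3}. Hence $X$ is conservative and \eqref{e:infty} holds.

For $s\ge0$ define
\[
\Lambda_s:=\liminf_{t\to\infty}\frac{S_t}{\phi^{-1}(g(t+s))}.
\]
We have $S_t\circ\theta_u\le S_{t+u}\le S_u+S_t\circ\theta_u$ and $S_u<\infty$ a.s. As the denominator tends to infinity, $\Lambda_s=\Lambda_{s+u}\circ\theta_u$ a.s. Any two points of $M$ lie in $B(o,\eta^2r)$ for large $r$. So by \eqref{e:minor}, Proposition \ref{p:01} applies to $G_s=\{\Lambda_s\le b\}$ for each $b>0$. Thus $\Lambda_0$ is $\bP^y$-a.s. equal to a constant independent of $y$, and this constant lies in $[b_1,b_2]$. \qed

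\section{Appendix}\label{s:A}

We first relate the assumption \eqref{B3} of \cite{CKL2} to conservativeness. Under \eqref{B3} the process cannot jump to $\partial$, and the survival estimate rules out every other way of dying.

\begin{lem}\label{l:cons}
Suppose that \eqref{B1}--\eqref{B3} hold, and that \eqref{E3} holds with $\star=\infty$, $x=o$ and $f=\psi(o,\cdot)$. Then $X$ is conservative.
\end{lem}

\begin{proof}
Recall that $f(r)\to\infty$. Letting $r\to\infty$ in \eqref{B3} and \eqref{B1}, we get $J(z,\{\partial\})=0$ for all $z\in M$. Fix $y\in M$. By \eqref{e:levy} with $F=\1_{M\times\{\partial\}}$,
\begin{equation}\label{e:nokill}
\bP^y(\zeta<\infty\text{ and } X_{\zeta-}\text{ exists in } M)=0.
\end{equation}
Letting $r\to\infty$ and then $t\to\infty$ in \eqref{E3}, we get $\bP^z(\zeta=\infty)\ge1/K$ for all $z\in M$.

Being locally compact and separable, $M$ has a complete metric $d'$ that induces its topology. Fix $\eps,t>0$, and define stopping times by $T_0:=0$ and
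\[
T_{k+1}:=\zeta\wedge\inf\{s\in(T_k,\zeta):d'(X_s,X_{T_k})>\eps\}.
\]
The events $H_k:=\{T_k<\zeta\wedge t\}$ decrease to an event $H$. The strong Markov property at $T_k$ gives
\[
\bP^y(H_k)\le K\,\bP^y(H_k\cap\{\zeta=\infty\}).
\]
As $k\to\infty$, the right side tends to $K\,\bP^y(H\cap\{\zeta=\infty\})$. This is zero, because a right continuous path with left limits in $M$ has only finitely many oscillations of size $\eps$ in $[0,t]$. Hence $\bP^y(H)=0$.

So, almost surely on $\{\zeta<t\}$, there is $k$ with $T_k<\zeta=T_{k+1}$, and the path stays within $d'$-distance $\eps$ of $X_{T_k}$ on $[T_k,\zeta)$. Since $\eps$ and $t$ are arbitrary and $d'$ is complete, $X_{\zeta-}$ exists in $M$ almost surely on $\{\zeta<\infty\}$. By \eqref{e:nokill}, $\bP^y(\zeta<\infty)=0$.
\end{proof}

The last lemma is deterministic. It converts one form of the liminf law into the other.

\begin{lem}\label{l:inverse}
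Let $\phi$ be one of the scale functions of Section \ref{s:intro}, that is, $\phi(x,\cdot)$ if $\star=0$ and $\phi(\cdot)$ if $\star=\infty$. Suppose that, for some $c\ge1$ and $\beta_1,\beta_2>0$,
\begin{equation}\label{e:scale}
c^{-1}(r/s)^{\beta_1}\le\phi(r)/\phi(s)\le c\,(r/s)^{\beta_2}\quad\text{for all } s\le r\text{ near }\star.
\end{equation}
Let $0<a\le a'<\infty$, and let $R(t)\to\star$ as $t\to\star$. If $\liminf_{t\to\star}\phi(R(t))/g(t)\in[a,a']$, then $\liminf_{t\to\star}R(t)/\phi^{-1}(g(t))$ lies in a compact subinterval of $(0,\infty)$ that depends only on $a,a',c,\beta_1,\beta_2$.
\end{lem}

\begin{proof}
For $u$ near $\star$, the number $\rho:=\phi^{-1}(u)$ is positive, finite and near $\star$. By its definition, $\phi(2\rho)>u$, and $\phi(s)\le u$ for some $s\in(\rho/2,\rho]$. So \eqref{e:scale} shows that $\phi(\rho)$ and $u$ agree within the factor $2^{\beta_2}c$. Take $u=g(t)$, and put $w:=R(t)/\rho$ and $c_1:=2^{\beta_2}c^2$. Using \eqref{e:scale} once more, we obtain
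\[
c_1^{-1}\min\{w^{\beta_1},w^{\beta_2}\}\le\frac{\phi(R(t))}{g(t)}\le c_1\max\{w^{\beta_1},w^{\beta_2}\}.
\]
As functions of $w$, both bounds are increasing homeomorphisms of $[0,\infty]$. Taking lower limits proves the lemma.
\end{proof}

\end{document}
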